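\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Rpos}{{\RR^+}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CZ}{Calder\'on--Zygmund}
\newcommand{\MH}{Mihlin--H\"ormander}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title[Multipliers on solvable extensions via the wave equation]
{A short proof of the multiplier theorem on solvable extensions of stratified groups}
\author{Claude}
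\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a homogeneous sub-Laplacian on a stratified group $N$, and let $\Delta=-\partial_u^2+e^{2u}L$ be the corresponding sub-Laplacian on $G=N\rtimes\RR$. We give a short proof of the \MH\ theorem for $\Delta$ due to Martini, Ottazzi and Vallarino, including its weak type, Hardy space and $BMO$ endpoints. All the kernel estimates come from one elementary formula for the wave propagator of $\Delta$, and a covering lemma for finitely many boxes replaces the \CZ\ decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Fix a stratified group $N$, with dilations $(\delta_t)_{t>0}$ and homogeneous dimension $Q\geq 2$. Choose a basis $\breve X_1,\dots,\breve X_q$ of the first layer of its Lie algebra and put $L=-\sum_{j}\breve X_j^2$. By letting $u\in\RR$ act on $N$ as $\delta_{e^u}$ one obtains a solvable group $G=N\rtimes\RR$ of exponential growth. Lebesgue spaces on $G$ will refer to the right Haar measure $\di\mu(z,u)=\di z\di u$. The left-invariant vector fields $X_0=\partial_u$ and $X_j=e^u\breve X_j$ give the sub-Laplacian
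\[
\Delta=-\sum_{j=0}^q X_j^2=-\partial_u^2+e^{2u}L .
\]
Both $L$ and $\Delta$ are nonnegative and essentially self-adjoint on test functions, and the same letters denote their closures.

Take $\psi\in C_c^\infty(\RR)$ with support in $[1/4,4]$ and $\sum_{j\in\ZZ}\psi(2^j\cdot)=1$ on $(0,\infty)$. The smoothness of a multiplier $F$ near $0$ and near $\infty$ is measured by means of the $L^2$-Sobolev spaces $H^s(\RR)$:
\[
\|F\|_{0,s}=\sup_{0<t<1}\|F(t\cdot)\psi\|_{H^s(\RR)},\qquad
\|F\|_{\infty,s}=\sup_{t\geq1}\|F(t\cdot)\psi\|_{H^s(\RR)}.
\]
Our purpose is to give a simpler proof of the following result of Martini, Ottazzi and Vallarino \cite[Theorem 1.1]{MOV}. The spaces $H^1(G)$ and $BMO(G)$ are those used in \cite{MOV}; they are described in Section~\ref{subs:hardy}.

\begin{teo}\label{thm:main}
Let $F:[0,\infty)\to\CC$ be a bounded Borel function such that $\|F\|_{0,s_0}$ and $\|F\|_{\infty,s_\infty}$ are finite for some $s_0>3/2$ and $s_\infty>(Q+1)/2$. Then $F(\Delta)$ is of weak type $(1,1)$, is bounded on $L^p(G)$ for $1<p<\infty$, and maps $H^1(G)$ into $L^1(G)$ and $L^\infty(G)$ into $BMO(G)$ boundedly.
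\end{teo}

For abelian $N$ the theorem is due to Hebisch and Steger \cite{HS}. The proof in \cite{MOV} extends their scheme and has four main ingredients. The first is an exact formula for the sub-Riemannian distance on $G$, derived from the Hamilton--Jacobi equations and a density theorem of Agrachev. The second is a \CZ\ decomposition, built by recursively splitting products of dyadic cubes and intervals. The third is a large-time $L^1$-bound for the gradient of the heat kernel, obtained from an oscillatory integral representation \cite{Mu,Gn}. The fourth is a weighted Plancherel estimate, which is transferred from real hyperbolic space and rests on spherical analysis.

Martini and Plewa later lowered the condition on $s_\infty$ for Heisenberg and related groups \cite{MP1} and treated $ax+b$ hypergroups \cite{MP2}, within the same scheme. The decomposition has been generalized in \cite{He,DLMV,CMV}. For the elliptic Laplacians on $ax+b$ groups and Damek--Ricci spaces, the basic multiplier estimate was reproved through the wave equation by M\"uller and Thiele \cite{MT} and by M\"uller and Vallarino \cite{MV}, who used pointwise bounds for spectrally localized wave kernels.

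The proof below needs none of the four ingredients and no pointwise kernel bounds. Apart from textbook analysis, it relies on two classical properties of $L$: the Plancherel formula and finite propagation speed. No estimate on $G$ is quoted, not even for abelian $N$. We now describe the steps and their sources.

In Section~\ref{s:geometry} we state these two properties and prove a Vitali-type lemma for certain boxes in $G$. Sets of this shape go back to Giulini and Sj\"ogren \cite{GS} and to \cite{HS}. In Section~\ref{s:singular} we derive all the endpoint bounds from a H\"ormander condition on boxes. For the weak type we use the point mass argument of Nazarov, Treil and Volberg \cite{NTV}. Stockdale \cite{St} observed that this argument simplifies for doubling measures, and here the covering lemma stands in for doubling.

Section~\ref{s:wave} contains the main idea. The wave kernel of $-\partial_u^2+\xi^2e^{2u}$ on the line is a Bessel function; see \cite{AMM}, and \cite{IM} for the related heat kernel. We replace $\xi^2$ by $L$ in this formula and verify the result directly. That the slices $u=\mathrm{const}$ of the kernel of $F(\Delta)$ are kernels of functions of $L$ is an observation credited to Hebisch in \cite[Section 4.3]{MOV}. The wave formula identifies these functions as Fourier transforms of explicit radial functions on $\RR^2$. Each slice can then be estimated on $N$ by finite propagation speed and the Cauchy--Schwarz inequality, in the manner of \cite{CGT,Si}. This estimate is invariant under dilations, so the exponential growth of $G$ never appears. The same computation gives the regularity of the kernel. To our knowledge, the formula has not been used in this way before.

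In Section~\ref{s:theorem} we sum these estimates and prove Theorem~\ref{thm:main}. Both thresholds, $3/2$ and $(Q+1)/2$, come from the single integral \eqref{eq:thresholds}. We do not pursue the improvements obtained in \cite{MP1} for special groups.

We write $\Rpos=(0,\infty)$, and $\|\cdot\|_p$ is the norm of $L^p(G)$. The notation $A\lesssim B$ stands for $A\leq CB$, where $C$ may depend on $N$, $L$ and on fixed exponents, constants and cutoffs; $A\sim B$ is the two-sided version.

\section{Stratified groups and boxes in their extensions}\label{s:geometry}

\subsection{The sub-Laplacian on $N$}

Let $d_N$ be the left-invariant Carnot--Carath\'eodory distance defined by the $\breve X_j$, and let $|z|$ be the distance of $z$ from the identity. The open ball $B_N(z,\rho)$ has measure proportional to $\rho^Q$. For a bounded Borel function $M$, the operator $M(\sqrt L)$ is a convolution $f\mapsto f*k=\int_N f(w)\,k(w^{-1}\cdot)\di w$ with a distribution $k$. We use the following facts.
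\begin{itemize}
\item \emph{Plancherel formula} \cite[Proposition 3]{Ch}. There is $c>0$ such that, whenever the right-hand side is finite,
\begin{equation}\label{eq:plancherel}
\|k\|_{L^2(N)}^2=c\int_0^\infty|M(\xi)|^2\,\xi^{Q-1}\di\xi .
\end{equation}
\item \emph{Finite propagation speed} \cite{Me}. The convolution kernel of $\cos(t\sqrt L)$ is supported in $\{|z|\leq|t|\}$.
\end{itemize}

\begin{lem}\label{lem:N}
If $M$ is rapidly decreasing and the kernel $k$ of $M(\sqrt L)$ is supported in $\{|z|\leq1\}$, then, for all $w\in N$,
\begin{align*}
\|k\|_{L^1(N)}^2&\lesssim\int_0^\infty|M(\xi)|^2\,\xi^{Q-1}\di\xi,\\
\|k(w^{-1}\cdot)-k\|_{L^1(N)}^2&\lesssim|w|^2\int_0^\infty|M(\xi)|^2\,\xi^{Q+1}\di\xi .
\end{align*}
\end{lem}
\begin{proof}
The first bound follows from the Cauchy--Schwarz inequality and \eqref{eq:plancherel}. For every $n$, the kernel $L^nk$ of $L^nM(\sqrt L)$ is in $L^2(N)$, so $k$ is smooth by subelliptic regularity. Since $L$ is real and self-adjoint, $k(z^{-1})=k(z)$. Integration along horizontal curves from the identity to $w$ therefore gives
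\[
\|k(w^{-1}\cdot)-k\|_{L^1(N)}=\|k(\cdot\,w)-k\|_{L^1(N)}
\leq|w|\sum_j\|\breve X_jk\|_{L^1(N)}\lesssim|w|\,\langle Lk,k\rangle^{1/2}.
\]
By polarization of \eqref{eq:plancherel}, $\langle Lk,k\rangle=c\int_0^\infty|M(\xi)|^2\xi^{Q+1}\di\xi$.
\end{proof}

\subsection{Boxes}

Let $\kappa\geq2$ be a constant, to be fixed in Section~\ref{subs:hardy}.

\begin{defi}
A \emph{box} with center $(z,u)\in G$, width $\rho>0$ and height $r>0$ is a set $R=B_N(z,\rho)\times(u-r,u+r)$ such that
\begin{equation}\label{eq:box}
e^{2r}-1\leq e^{-u}\rho\leq e^{\kappa r}-1 .
\end{equation}
The box is \emph{narrow} if the first inequality is an equality. For $a\geq1$ we set $aR=B_N(z,a\rho)\times(u-ar,u+ar)$.
\end{defi}

The set $aR$ need not be a box, but $\mu(aR)=a^{Q+1}\mu(R)$. The narrow boxes with a given center increase with the height and exhaust $G$, and their measure grows continuously from $0$ to $\infty$.

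\begin{lem}\label{lem:covering}
For every finite family of narrow boxes $R_i$,
\[
\mu\Big(\bigcup_i2R_i\Big)\leq10^{Q+1}\mu\Big(\bigcup_iR_i\Big).
\]
\end{lem}
\begin{proof}
Let $R,R'$ be intersecting narrow boxes, with parameters $z,u,\rho,r$ and $z',u',\rho',r'$, and suppose that $\rho'\leq\rho$. Since $\rho=2e^{u+r}\sinh r$ and $u'+r'>u-r$,
\[
\sinh r'=\tfrac12e^{-u'-r'}\rho'\leq\tfrac12e^{r-u}\rho=e^{2r}\sinh r\leq\sinh3r .
\]
Thus $r'\leq3r$, whence $2R'\subset10R$. Now run through the $R_i$ in order of decreasing width, and keep a box if it is disjoint from those already kept. Every $2R_i$ lies in $10R$ for some kept box $R$, and the kept boxes are disjoint.
\end{proof}

\subsection{Hardy and $BMO$ spaces}\label{subs:hardy}

In \cite[Section 3]{MOV}, following \cite{Va}, these spaces are defined by means of a family of \emph{admissible sets}. We need only the shape of such sets. There are constants $C_N,M_0,r_0>1$ such that each admissible set has the form $A=E\times(u-r,u+r)$, where $B_N(z,C_N^{-1}\beta)\subset E\subset B_N(z,C_N\beta)$ for some $z\in N$ and $\beta>0$, and
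\[
\begin{aligned}
re^{2M_0}&\leq e^{-u}\beta<4re^{8M_0}&&\text{if }r\leq r_0,\\
e^{2M_0r}&\leq e^{-u}\beta<4e^{8M_0r}&&\text{if }r>r_0 .
\end{aligned}
\]
Put $\rho=C_Ne^{2r_0}\beta$. Then the first inequality in \eqref{eq:box} holds; for $r\leq r_0$ use $e^{2r}-1\leq2re^{2r_0}$. The second holds if $\kappa$ is large enough in terms of $C_N,M_0,r_0$, and we fix such a $\kappa$. Hence
\begin{equation}\label{eq:admissible}
\text{every admissible set $A$ lies in a box $R$ with }\mu(R)\lesssim\mu(A).
\end{equation}

Write $L^2_0(A)$ for the space of functions in $L^2(G)$ that vanish off a bounded set $A$ and have integral zero. An \emph{atom} is a function $a\in L^2_0(A)$ with $A$ admissible and $\|a\|_2\leq\mu(A)^{-1/2}$. The space $H^1(G)$ consists of the sums $\sum_ic_ia_i$ of multiples of atoms with $\sum_i|c_i|<\infty$, and the infimum of $\sum_i|c_i|$ is the norm. The space $BMO(G)$ consists of the $g\in L^2_{\mathrm{loc}}(G)$, modulo constants, for which
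\[
\|g\|_{BMO}=\sup_{A\text{ admissible}}\mu(A)^{-1/2}\|g-g_A\|_{L^2(A)}
=\sup_{a\text{ atom}}\Big|\int_Gg\,\bar a\di\mu\Big|
\]
is finite, where $g_A$ is the mean of $g$ on $A$.

\section{Singular integrals}\label{s:singular}

It will be enough to consider limits of operators with very regular kernels.

\begin{defi}
A bounded operator $T$ on $L^2(G)$ \emph{has kernel $K$} if $y\mapsto K^y$ is a bounded continuous map from $G$ to $L^1(G)$ and $Tf=\int_Gf(y)K^y\di\mu(y)$ for all $f\in C_c^\infty(G)$, and hence for all $f\in L^1(G)\cap L^2(G)$.
\end{defi}

\begin{teo}\label{thm:singular}
Let $T_m$, $m\in\NN$, be operators with kernels $K_m$, which converge strongly on $L^2(G)$ to $T$. Suppose that there is $B>0$ such that $\|T_m\|_{2\to2}\leq B$ and
\begin{equation}\label{eq:hormander}
\int_{G\setminus2R}|K_m^y-K_m^{y'}|\di\mu\leq B
\end{equation}
for all $m$, all boxes $R$ and all $y,y'\in R$. Then $T$ is of weak type $(1,1)$ and bounded from $H^1(G)$ to $L^1(G)$, and $T^*$ extends to a bounded operator from $L^\infty(G)$ to $BMO(G)$.
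\end{teo}
\begin{proof}
We may take $B=1$. By Fatou's lemma, an upper bound for $\mu\{|g|>\alpha\}$ or for $\|g\|_1$ is preserved under limits in $L^1$ or in $L^2$.

\emph{Weak type.} Fix $m$, $\alpha>0$, and finitely many points $y_i\in G$ and numbers $c_i>0$. Choose successively narrow boxes $R_i$ with center $y_i$ such that $E_i=R_i\setminus\bigcup_{k<i}R_k$ has measure $c_i/\alpha$. The $E_i$ are disjoint, and their union is $E=\bigcup_iR_i$. We have
\[
\frac1\alpha\sum_ic_iK_m^{y_i}=T_m\one_E+\sum_i\int_{E_i}(K_m^{y_i}-K_m^y)\di\mu(y).
\]
Here $\|T_m\one_E\|_2^2\leq\mu(E)$. By \eqref{eq:hormander}, the last sum has $L^1$-norm at most $\mu(E)$ on the complement of $\bigcup_i2R_i$. So Lemma~\ref{lem:covering} and Chebyshev's inequality give
\[
\mu\Big\{\Big|\sum_ic_iK_m^{y_i}\Big|>\alpha\Big\}\leq(10^{Q+1}+4+2)\,\mu(E)\lesssim\frac1\alpha\sum_ic_i .
\]
If $0\leq f\in C_c(G)$, then $T_mf$ is an $L^1$-limit of Riemann sums $\sum_ic_iK_m^{y_i}$ with $\sum_ic_i=\|f\|_1$. Hence $\mu\{|T_mf|>\alpha\}\lesssim\|f\|_1/\alpha$, and the same holds for $T$. Linearity and density give the weak type $(1,1)$.

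\emph{Hardy space.} Let $R$ be a box with center $y_0$, and let $a\in L^2_0(R)$. Then $T_ma=\int a(y)(K_m^y-K_m^{y_0})\di\mu(y)$, so $\|T_ma\|_1\leq\mu(2R)^{1/2}\|a\|_2+\|a\|_1$. Therefore
\begin{equation}\label{eq:atoms}
\|Ta\|_1\lesssim\mu(R)^{1/2}\|a\|_2 .
\end{equation}
By \eqref{eq:admissible}, $\|Ta\|_1\lesssim1$ for all atoms. An atomic series $f=\sum_ic_ia_i$ converges in $L^1$, so $Tf=\sum_ic_iTa_i$ by the weak type bound. Thus $\|Tf\|_1\lesssim\sum_i|c_i|$.

\emph{$BMO$.} Let $f\in L^\infty(G)$. By \eqref{eq:atoms}, on each box $R$ there is a square-integrable function $g$, unique up to a constant, such that $\int g\,\bar a\di\mu=\int f\,\overline{Ta}\di\mu$ for all $a\in L^2_0(R)$. Matching the constants along an increasing sequence of boxes that exhausts $G$, we obtain one $g\in L^2_{\mathrm{loc}}(G)$ that serves for all boxes. Testing on atoms gives $\|g\|_{BMO}\lesssim\|f\|_\infty$. If also $f\in L^2(G)$, then $g=T^*f$ modulo constants, so $f\mapsto g$ is the required extension.
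\end{proof}

\section{The sub-Laplacian $\Delta$ and its wave propagator}\label{s:wave}

\subsection{A formula for the wave propagator}

For $\sigma\geq0$ let
\begin{equation}\label{eq:bessel}
\cJ(\sigma)=J_0(\sqrt\sigma)=\sum_{n=0}^\infty\frac{(-\sigma/4)^n}{(n!)^2}
=\frac1\pi\int_0^\pi\cos(\sqrt\sigma\cos\vartheta)\di\vartheta .
\end{equation}
This function and all its derivatives are bounded on $[0,\infty)$. Moreover $\cJ(0)=1$ and $\sigma\cJ''+\cJ'=-\cJ/4$. We also set
\[
\theta(t)=2\cosh t-2=4\sinh^2(t/2),\qquad S=e^{u+v}\big(\theta(t)-\theta(u-v)\big).
\]

\begin{prop}\label{prp:wave}
Let $f\in C_c^\infty(G)$ and $f_v=f(\cdot,v)$. For all $t\geq0$,
\begin{equation}\label{eq:wave}
\Big(\frac{\sin(t\sqrt\Delta)}{\sqrt\Delta}f\Big)(\cdot,u)=\frac12\int_{u-t}^{u+t}\cJ(SL)f_v\di v .
\end{equation}
\end{prop}
\begin{proof}
Call the right-hand side $U(t,u)$ and the integrand $V(t,u,v)$. Each $L^nf_v$ depends smoothly on $v$ in $L^2(N)$. So $V$ and $LV$ are smooth $L^2(N)$-valued functions on $\{|u-v|\leq t\}$, up to the boundary.

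Put $\partial_\pm=\partial_t\pm\partial_u$, and observe that
\[
S=S_+S_-,\qquad S_+=e^{u+t}-e^v,\quad S_-=e^v-e^{u-t},
\]
where $\partial_\pm S_\pm=2e^{u\pm t}$ and $\partial_\pm S_\mp=0$. Hence
\begin{align*}
\partial_+V&=2e^{u+t}S_-L\,\cJ'(SL)f_v,\\
\partial_-\partial_+V&=4e^{2u}L\big(\cJ'(SL)+SL\,\cJ''(SL)\big)f_v=-e^{2u}LV .
\end{align*}
Since $S=0$ at $v=u+t$, we have $\partial_+U=f_{u+t}+\frac12\int_{u-t}^{u+t}\partial_+V\di v$. Now $\partial_-$ annihilates $u+t$, and $\partial_+V=0$ at $v=u-t$. Therefore
\[
(\partial_t^2-\partial_u^2)U=\frac12\int_{u-t}^{u+t}\partial_-\partial_+V\di v=-e^{2u}LU .
\]

For bounded $t$, the support of $U$ in $u$ is bounded. So $U\in C^2([0,\infty);L^2(G))$ solves $\partial_t^2U=-\Delta U$ in the sense of distributions, with $U(0)=0$ and $\partial_tU(0)=f$. By essential self-adjointness, $U(t)$ is in the domain of $\Delta$. Applying the projections $\one_{[0,n]}(\Delta)$ and uniqueness for ordinary differential equations, we obtain \eqref{eq:wave}.
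\end{proof}

The following consequence is needed only to modify multipliers on null sets.

\begin{coro}\label{cor:null}
The spectral measure of $\Delta$ vanishes on sets of Lebesgue measure zero.
\end{coro}
\begin{proof}
The operator $\Delta$ is injective, because $\|\partial_uf\|_2^2\leq\langle\Delta f,f\rangle$ on its domain. Let $\nu$ be the spectral measure of $\sqrt\Delta$ associated with $f\in C_c^\infty(G)$. Recall that $|J_0(\xi)|\lesssim\xi^{-1/2}$. Splitting the spectrum of $L$ at $1$ and using \eqref{eq:plancherel} on the lower part, we get
\[
\|\cJ(SL)f_v\|_{L^2(N)}\lesssim S^{-1/4}\big(\|f_v\|_{L^1(N)}+\|f_v\|_{L^2(N)}\big).
\]
For bounded $u,v$ and large $t$ we have $S\sim e^t$. Pairing \eqref{eq:wave} with $\Delta f$ thus gives $\int\xi\sin(t\xi)\di\nu(\xi)=O(e^{-t/4})$. So the odd extension of $\xi\di\nu(\xi)$ has a square-integrable Fourier transform, and is absolutely continuous.
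\end{proof}

\subsection{Estimates on a slice}

For $\varphi\in C_c^\infty(\RR)$, let $k_\varphi$ be the convolution kernel on $N$ of the operator $\int_0^\infty\varphi(\sigma)\cJ(\sigma L)\di\sigma$. For $b>0$ and $\gamma\geq0$, put
\[
[\varphi]_{b,\gamma}=\|b\,\varphi(b\,\cdot)\|_{H^\gamma(\RR)} .
\]

\begin{lem}\label{lem:slice}
If $\varphi\in C_c^\infty(\RR)$ vanishes on $[b,\infty)$, then $k_\varphi$ is supported in $\{|z|\leq\sqrt b\}$ and, for all $w\in N$,
\[
\|k_\varphi\|_{L^1(N)}\lesssim[\varphi]_{b,Q/2-1},\qquad
\|k_\varphi(w^{-1}\cdot)-k_\varphi\|_{L^1(N)}\lesssim b^{-1/2}|w|\,[\varphi]_{b,Q/2}.
\]
\end{lem}
\begin{proof}
By homogeneity of $L$, replacing $\varphi$ by $b\varphi(b\,\cdot)$ turns $k_\varphi$ into $b^{Q/2}k_\varphi\circ\delta_{\sqrt b}$. So we may assume that $b=1$. The claim about the support follows from the last expression in \eqref{eq:bessel} and finite propagation speed.

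Now $k_\varphi$ is the kernel of $M(\sqrt L)$, where $M(\xi)=\int_0^\infty\varphi(\sigma)J_0(\xi\sqrt\sigma)\di\sigma$. In polar coordinates one sees that $\pi M(|\cdot|)$ is the Fourier transform of $\Phi=\varphi(|\cdot|^2)\in C_c^\infty(\RR^2)$. Hence $M$ is rapidly decreasing and, for $\gamma\geq0$,
\[
\int_0^\infty|M(\xi)|^2\xi^{2\gamma+1}\di\xi\lesssim\|\Phi\|^2_{H^\gamma(\RR^2)}\lesssim\|\varphi\|_{H^\gamma(\RR)}^2 .
\]
To check the second inequality, fix $\eta\in C_c^\infty(\RR^2)$ equal to $1$ on the unit disc, so that $\Phi=\eta\,\varphi(|\cdot|^2)$. For every $g$ we have $\|g(|\cdot|^2)\|_{L^2(\RR^2)}^2=\pi\|g\|^2_{L^2(\Rpos)}$. By the chain rule, $g\mapsto\eta\,g(|\cdot|^2)$ is then bounded from $H^\gamma(\RR)$ to $H^\gamma(\RR^2)$ for integers $\gamma\geq0$, and by interpolation for all $\gamma\geq0$.

It remains to take $\gamma=Q/2-1\geq0$ and $\gamma=Q/2$, and to apply Lemma~\ref{lem:N}.
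\end{proof}

\subsection{Estimates for averages of waves}

For $\phi\in C_c^\infty(\Rpos)$, extended by zero to $\RR$, define
\[
W_\phi=\int_0^\infty2\theta'(t)\,\phi(\theta(t))\,\frac{\sin(t\sqrt\Delta)}{\sqrt\Delta}\di t .
\]
Let $\cD$ be the operator $\cD\phi(\tau)=(\tau\phi(\tau))'$.

\begin{prop}\label{prp:averages}
The operator $W_\phi$ has a kernel $K_\phi$, which is linear in $\phi$, and $v\mapsto K_\phi^{(w,v)}$ is continuously differentiable in $L^1(G)$. If $r>0$, $b=\theta(r)$ and $\phi$ vanishes on $[b,\infty)$, then the following hold for all $y=(w,v)\in G$ and $w'\in N$:
\begin{enumerate}[label=(\roman*)]
\item\label{en:supp} $K_\phi^y$ is supported in $\{(z,u):|u-v|\leq r,\ d_N(z,w)\leq e^v(e^r-1)\}$;
\item\label{en:size} $\|K_\phi^y\|_1\lesssim r\,[\phi]_{b,Q/2-1}$;
\item\label{en:hor} $\|K_\phi^{(w,v)}-K_\phi^{(w',v)}\|_1\lesssim e^{-v}d_N(w,w')\,[\phi]_{b,Q/2}$;
\item\label{en:ver} $\|\partial_vK_\phi^y+K_{\cD\phi}^y\|_1\lesssim[\phi]_{b,Q/2}$.
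\end{enumerate}
\end{prop}
\begin{proof}
Insert \eqref{eq:wave} in the definition of $W_\phi$, integrate first over $t>|u-v|$, and use $S$ as the variable of integration. This gives $W_\phi f(\cdot,u)=\int_\RR f_v*k_{\phi_{u,v}}\di v$, that is,
\[
K_\phi^{(w,v)}(z,u)=k_{\phi_{u,v}}(w^{-1}z),\qquad
\phi_{u,v}(\sigma)=e^{-u-v}\phi\big(e^{-u-v}\sigma+\theta(u-v)\big).
\]
If $|u-v|\geq r$, then $\phi_{u,v}=0$ on $[0,\infty)$, and so $k_{\phi_{u,v}}=0$. In any case $\phi_{u,v}$ vanishes on $[e^{u+v}b,\infty)$. Since Sobolev norms are translation-invariant,
\[
[\phi_{u,v}]_{e^{u+v}b,\gamma}=[\phi]_{b,\gamma}.
\]
Moreover $\phi_{u,v}$ depends smoothly on $(u,v)$ in $C_c^\infty(\RR)$, so $k_{\phi_{u,v}}$ does in $L^1(N)$ by Lemma~\ref{lem:slice}. The continuity and differentiability of $K_\phi$ follow.

Now apply Lemma~\ref{lem:slice} to $\phi_{u,v}$, with $e^{u+v}b$ in place of $b$, and integrate over $|u-v|<r$. We get \ref{en:size} at once. As $\sqrt b=2\sinh(r/2)$, parts \ref{en:supp} and \ref{en:hor} follow from
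\[
(e^{u+v}b)^{1/2}\leq e^v(e^r-1)\quad(u\leq v+r),\qquad
\int_{v-r}^{v+r}(e^{u+v}b)^{-1/2}\di u=2e^{-v}.
\]

Finally, the quantity $\tau=e^{-u-v}\sigma+\theta(u-v)$ satisfies $\partial_v\tau=-\tau+2(e^{v-u}-1)$. Hence
\[
\partial_v\phi_{u,v}+(\cD\phi)_{u,v}=2(e^{v-u}-1)\,(\phi')_{u,v}.
\]
Since $\int_{v-r}^{v+r}|e^{v-u}-1|\di u=b$ and $b\,[\phi']_{b,Q/2-1}\leq[\phi]_{b,Q/2}$, Lemma~\ref{lem:slice} gives \ref{en:ver}.
\end{proof}

\section{Proof of the multiplier theorem}\label{s:theorem}

We first treat a single dyadic piece of the multiplier. Let $\varepsilon,s,\lambda>0$ satisfy
\begin{equation}\label{eq:cases}
s>\frac{Q+1}2+\varepsilon,\qquad\text{or}\qquad s>\frac32+\varepsilon\ \text{ and }\ \lambda\leq1,
\end{equation}
and let $f\in H^s(\RR)$ be continuous and supported in $[1/2,2]$. The constants below do not depend on $f$ or $\lambda$. Put
\[
g(t)=\frac2\pi\int_0^\infty\xi f(\xi)\sin(t\xi)\di\xi,\qquad
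g^\sharp=\sum_{k=0}^{Q+1}|g^{(k)}|,\qquad h(t)=\lambda^2g(\lambda t).
\]
Since $\|\xi^{k+1}f\|_{H^s}\lesssim\|f\|_{H^s}$, we have
\begin{equation}\label{eq:gsharp}
\int_0^\infty(1+t)^{2s}g^\sharp(t)^2\di t\lesssim\|f\|_{H^s}^2 .
\end{equation}
As $s>3/2$, the function $(1+t)h(t)$ is integrable on $\Rpos$, and Fourier inversion gives
\begin{equation}\label{eq:inversion}
f(\sqrt\Delta/\lambda)=\int_0^\infty h(t)\,\frac{\sin(t\sqrt\Delta)}{\sqrt\Delta}\di t .
\end{equation}
Accordingly, define $\phi\in C^\infty(\Rpos)$ by $2\theta'(t)\phi(\theta(t))=h(t)$. We shall decompose $\phi$ dyadically. For $n\in\ZZ$, let $t_n>0$ be given by $\theta(t_n)=2^n$.

\begin{lem}\label{lem:sum}
Let $\zeta\in C_c^\infty(\RR)$ be supported in $[1/4,1]$. Set $\zeta_n=\zeta(2^{-n}\cdot)$ and
\[
A_n(\zeta)=t_n[\zeta_n\phi]_{2^n,Q/2-1}+\lambda^{-1}[\zeta_n\phi]_{2^n,Q/2}+\lambda^{-1}t_n[\zeta_n\cD\phi]_{2^n,Q/2-1}.
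\]
Then $\sum_{n\in\ZZ}(1+\lambda t_n)^\varepsilon A_n(\zeta)\lesssim\|f\|_{H^s}$.
\end{lem}
\begin{proof}
Let $\ell(t)=\theta(t)/\theta'(t)=\tanh(t/2)$. Then $\ell(t)\leq\min\{t,1\}$ and $0<\ell'=(1-\ell^2)/2\leq1/t$. Put $\ell_n=\ell(t_n)$ and $I_n=[t_{n-2},t_n]$. Both $t=2\arcsinh(\sqrt\theta/2)$ and $\ell=\sqrt{\theta/(\theta+4)}$ vary by a factor of at most $2$ on $I_n$, and $\int_{I_n}\ell^{-1}\di t=\log4$. So
\begin{equation}\label{eq:comparable}
t\sim t_n,\qquad\ell(t)\sim\ell_n\sim|I_n|\qquad(t\in I_n).
\end{equation}

The functions $h_i=2\theta'\cdot(\cD^i\phi)\circ\theta$ satisfy $h_0=h$ and $h_{i+1}=(\ell h_i)'$. By induction,
\[
h_i=\sum_{k=0}^iP_{ik}(\ell)\,\ell^kh^{(k)}
\]
for some polynomials $P_{ik}$, and $P_{i0}(\ell)$ contains the factor $\ell'$ when $i\geq1$. Hence, for $0\leq i\leq Q$,
\begin{equation}\label{eq:hi}
|h_i(t)|+\frac{t}{1+\lambda t}\,|h_{i+1}(t)|\lesssim(1+\lambda\ell(t))^i\,\lambda^2g^\sharp(\lambda t).
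\end{equation}
Since $\cD$ commutes with dilations, for integers $0\leq\gamma\leq Q$ we have
\[
[\zeta_n\phi]_{2^n,\gamma}^2\lesssim\sum_{i=0}^\gamma\int_{2^{n-2}}^{2^n}|\cD^i\phi(\tau)|^2\,\tau\di\tau
=\frac14\sum_{i=0}^\gamma\int_{I_n}|h_i|^2\,\ell\di t .
\]
The same holds for $\cD\phi$, with $h_{i+1}$ in place of $h_i$. From \eqref{eq:comparable} and \eqref{eq:hi} we obtain
\[
[\zeta_n\phi]_{2^n,\gamma}+\frac{t_n}{1+\lambda t_n}[\zeta_n\cD\phi]_{2^n,\gamma}
\lesssim\lambda\,(1+\lambda\ell_n)^\gamma(\lambda\ell_n)^{1/2}\|g^\sharp\|_{L^2(\lambda I_n)} .
\]
This extends to all real $\gamma\in[0,Q]$, because Sobolev norms are logarithmically convex in $\gamma$. Take $\gamma=Q/2-1$ and $\gamma=Q/2$, and use $\ell_n\leq t_n$, to get
\[
A_n(\zeta)\lesssim(1+\lambda t_n)(1+\lambda\ell_n)^{Q/2-1}|\lambda I_n|^{1/2}\|g^\sharp\|_{L^2(\lambda I_n)} .
\]
The intervals $\lambda I_n$ have bounded overlap. By the Cauchy--Schwarz inequality, \eqref{eq:gsharp} and \eqref{eq:comparable}, the square of the sum in the statement is therefore at most a constant times $\|f\|_{H^s}^2$ times
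\begin{equation}\label{eq:thresholds}
\int_0^\infty(1+t)^{2+2\varepsilon-2s}\,(1+\min\{t,\lambda\})^{Q-2}\di t .
\end{equation}
In either case of \eqref{eq:cases}, this integral is bounded uniformly in $\lambda$.
\end{proof}

\begin{prop}\label{prp:piece}
The operator $f(\sqrt\Delta/\lambda)$ has a kernel $K$. For every box $R$ of height $r$ and all $y,y'\in R$,
\[
\int_{G\setminus2R}|K^y|\di\mu\lesssim(\lambda r)^{-\varepsilon}\|f\|_{H^s},\qquad
\|K^y-K^{y'}\|_1\lesssim\lambda r\,\|f\|_{H^s}.
\]
\end{prop}
\begin{proof}
Assume that $\|f\|_{H^s}=1$. Items \ref{en:supp}--\ref{en:ver} refer to Proposition~\ref{prp:averages}, applied with $b=2^n=\theta(t_n)$. Fix $\omega\in C^\infty(\RR)$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Lemma~\ref{lem:sum} applies to $\chi(\tau)=\omega(\tau)-\omega(2\tau)$ and to $\zeta(\tau)=\tau\omega'(\tau)$. On $\Rpos$ we have $\sum_n\chi_n=1$ and $\tau\chi_n'=\zeta_n-\zeta_{n-1}$.

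Put $\phi_m=\sum_{|n|\leq m}\chi_n\phi$. By \eqref{eq:inversion} and dominated convergence, $W_{\phi_m}\to f(\sqrt\Delta/\lambda)$ in operator norm. By \ref{en:size}, $\|K^y_{\chi_n\phi}\|_1\lesssim A_n(\chi)$. So $K^y=\sum_nK^y_{\chi_n\phi}$ converges in $L^1(G)$, uniformly in $y$, and is the kernel of $f(\sqrt\Delta/\lambda)$.

Let $R$ have center $(z_0,u_0)$ and width $\rho$, and write $y=(w,v)$, $y'=(w',v')$. Since $e^v(e^r-1)\leq e^{u_0}(e^{2r}-1)\leq\rho$, item \ref{en:supp} shows that $K^y_{\chi_n\phi}$ is supported in $2R$ when $t_n\leq r$. Hence
\[
\int_{G\setminus2R}|K^y|\di\mu\lesssim\sum_{n\,:\,t_n>r}A_n(\chi)\lesssim(\lambda r)^{-\varepsilon}.
\]

For the second estimate, note that by telescoping
\[
\cD\phi_m=\sum_{|n|\leq m}\chi_n\cD\phi+\zeta_m\phi-\zeta_{-m-1}\phi .
\]
Apply \ref{en:ver} to each $\chi_n\phi$, and \ref{en:size} to each term on the right. At every point of $G$ we get
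\[
\|\partial_vK_{\phi_m}^{(w,v)}\|_1\lesssim\lambda\sum_nA_n(\chi)+A_m(\zeta)+A_{-m-1}(\zeta).
\]
The last two terms tend to $0$ as $m\to\infty$, by Lemma~\ref{lem:sum}. Integrating in $v$ and passing to the limit gives the first of the following bounds, and summing \ref{en:hor} over $n$ gives the second. For all $v_*\in\RR$,
\[
\|K^{(w,v)}-K^{(w,v_*)}\|_1\lesssim\lambda|v-v_*|,\qquad
\|K^{(w,v_*)}-K^{(w',v_*)}\|_1\lesssim\lambda e^{-v_*}d_N(w,w').
\]
Take $v_*=u_0+\kappa r$, and go from $y$ to $y'$ through $(w,v_*)$ and $(w',v_*)$. Both $|v-v_*|$ and $|v'-v_*|$ are at most $(\kappa+1)r$, while \eqref{eq:box} gives
\[
e^{-v_*}d_N(w,w')\leq2(1-e^{-\kappa r})\leq2\kappa r .
\]
Thus $\|K^y-K^{y'}\|_1\lesssim\lambda r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Sobolev embedding and Corollary~\ref{cor:null}, we may assume that $F$ is continuous on $\Rpos$ and that $F(0)=0$. Let $0<\varepsilon<\min\{s_0-3/2,\,s_\infty-(Q+1)/2\}$. For $j\in\ZZ$ set
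\[
\lambda_j=2^{j/2},\qquad f_j(\xi)=F(2^j\xi^2)\,\psi(\xi^2)\,\one_{\Rpos}(\xi).
\]
The $f_j$ are supported in $[1/2,2]$, near which $\xi\mapsto\xi^2$ is a diffeomorphism. So $\|f_j\|_{H^{s_0}}\lesssim\|F\|_{0,s_0}$ for $j<0$, and $\|f_j\|_{H^{s_\infty}}\lesssim\|F\|_{\infty,s_\infty}$ for $j\geq0$.

By the spectral theorem, the operators $T_m=\sum_{|j|\leq m}f_j(\sqrt\Delta/\lambda_j)$ are uniformly bounded on $L^2(G)$ and converge strongly to $F(\Delta)$. By Proposition~\ref{prp:piece} they have kernels $K_m$, and for $y,y'$ in a box $R$ of height $r$,
\[
\int_{G\setminus2R}|K_m^y-K_m^{y'}|\di\mu
\lesssim\big(\|F\|_{0,s_0}+\|F\|_{\infty,s_\infty}\big)\sum_{j\in\ZZ}\min\{\lambda_jr,(\lambda_jr)^{-\varepsilon}\}.
\]
The last sum is bounded uniformly in $r$, so Theorem~\ref{thm:singular} applies to $F(\Delta)$. Replacing each $f_j$ by its complex conjugate, we see that it also applies to $F(\Delta)^*$. This proves the three endpoint bounds. The Marcinkiewicz theorem shows that $F(\Delta)$ and $F(\Delta)^*$ are bounded on $L^p(G)$ for $1<p\leq2$, and duality covers $2<p<\infty$.
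\end{proof}

\end{document}
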